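\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Mat}{\operatorname{Mat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Multi-component consistent maps and the\\[2mm] universality of the Hermitian $M$-system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider three-dimensional lattice systems whose fields live on elementary squares and have an arbitrary number $m$ of components. Neither symmetry, algebraicity nor a linear problem is assumed. We prove that multi-dimensional consistency, together with a non-degeneracy condition on second derivatives, forces the fields to take values in an $m$-dimensional associative algebra with an anti-automorphism and leaves only finitely many free constants. The systems which admit the identity as a B\"acklund transformation are classified for all $m$: each is the Hermitian $M$-system over an algebra with involution, written in a gauge, and all gauges are determined. For $m=1$, no additional assumption is needed and there are exactly two systems, namely the symmetric discrete Darboux (dCKP) system and the star-triangle map.
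\end{abstract}

\section{Introduction}

Darboux's equations for conjugate coordinates underlie a large part of the geometric theory of integrable systems. Their discrete counterpart \cite{BK95} governs lattices of planar quadrilaterals \cite{DS97} and may be imposed on all three-dimensional sublattices of $\mathbb Z^N$ at once. This {\em multi-dimensional consistency} serves as the definition of integrability in discrete differential geometry \cite{ABS03,BSu08}. In the form
\begin{equation}\label{M}
 T_kM^{ij}=M^{ij}-M^{ik}(M^{kk})^{-1}M^{kj},\qquad k\notin\{i,j\},
\end{equation}
where $T_k$ is the shift in the $k$th direction, the discrete Darboux equations have been termed the {\em $M$-system} by Bobenko and Schief. These authors showed that it describes fundamental line complexes \cite{BS15} and that its symmetric reduction, which amounts to the discrete CKP (dCKP) equation \cite{Kashaev96,Schief03}, describes fundamental circle complexes \cite{BS17}. At the end of \cite{BS17}, they observe that line, circle and sphere complexes all arise from the Hermitian reduction of (\ref{M}) over suitable hypercomplex numbers. Here, we are concerned with the converse question: to what extent is a consistent three-dimensional system necessarily of this kind?

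The classification results known to us deal with scalar fields. Adler, Bobenko and Suris have classified equations of octahedron type \cite{ABS12}, and Tsarev and Wolf have treated multi-affine equations with the full symmetry of the cube \cite{TW08}. The work closest to ours is that of Petrera and Suris \cite{PS17}. They consider scalar fields on squares, single out the symmetric discrete Darboux system among the consistent perturbations of the identity map, and raise the problem of classifying maps which are not close to the identity. However, the general Darboux system already has two components per square, and its non-commutative version \cite{ABS09} has arbitrarily many. Further examples have been derived from prescribed linear problems \cite{Kashaev96,KKS98}, but that approach does not reveal whether anything has been missed.

In this paper, the number $m$ of components is arbitrary and the equations are merely analytic. We associate with them certain bilinear maps, the {\em torsions}, which vanish for linear systems, and we assume that these are non-degenerate. In Section 3, we prove that consistency turns the space of values into an associative algebra $\A$ of dimension $m$ on which the shifts act by left and right multiplications and translations (Theorem \ref{algebra}). Moreover, the system is determined by finitely many constants (Theorem \ref{finite}). In Section 4, we assume in addition that the identity is a B\"acklund transformation. The system then turns out to be the Hermitian $M$-system over $\A$, with the diagonal entries normalised by means of subgroups of $\A^\times$ (Theorem \ref{universal}). In this class, the hypercomplex scheme of \cite{BS17} is therefore exhaustive. In Section 5, we solve the problem of Petrera and Suris for non-degenerate scalar maps (Theorem \ref{scalar}).

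Two limitations should be noted. We require consistency in at least five directions, which is automatic if a single four-dimensionally consistent map is used for all triples of directions. Secondly, for $m\ge2$, we obtain the algebra and a normal form but not a complete list unless the assumption of Section 4 is made.

The way in which the algebra is extracted is modelled on the solution of the generalised associativity equation \cite{ABH60} and on the coordinatisation of root-graded Lie algebras \cite{BM92}. A continuous precedent for the appearance of algebras in multi-component classifications is Svinolupov's correspondence between KdV systems and Jordan algebras \cite{Svinolupov91}.

\section{\boldmath Consistent systems and the $M$-system}

Throughout, an {\em algebra} is a finite-dimensional complex associative algebra with $1$, and an {\em involution} is a complex-linear anti-automorphism $*$ with $p^{**}=p$. We write $\Herm=\{p\in\A:p^*=p\}$ and $p^{-*}=(p^*)^{-1}$. All functions are holomorphic and all considerations are local. Lattice directions are labelled by $1,\dots,N$, where $N\ge5$.

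\subsection{\boldmath The Hermitian $M$-system and its gauges}

Let $\A$ be an algebra with involution and $W$ a left $\A$-module, possibly zero. The {\em Hermitian $M$-system} is (\ref{M}) with $M^{ij}\in\A$ and $M^{ji}=(M^{ij})^*$. We supplement it by its linear problem
\begin{equation}\label{V}
 T_kV^i=V^i-M^{ik}(M^{kk})^{-1}V^k,\qquad V^i\in W.
\end{equation}
The shifts commute since $T_kT_l$ is Gaussian elimination with respect to the block $\{k,l\}$. They also commute with the transformations $M^{ij}\to g_iM^{ij}g_j^*$, $V^i\to g_iV^i$ for constant $g_i\in\A^\times$. This may be used to remove the quantities $M^{ii}$ and $V^i$, which live on edges.

\begin{definition}\label{gauge}
A {\em gauge} consists of a module $W$, vectors $v_i\in W$ and local Lie subgroups $B_i\subset\A^\times$ such that each map
$$B_i\to\Herm\oplus W,\qquad g\mapsto(gg^*,gv_i)$$
is locally invertible at $g=1$. Equivalently, $b\mapsto(b+b^*,bv_i)$ maps the Lie algebra $\mathfrak b_i$ isomorphically onto $\Herm\oplus W$.
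\end{definition}

Given a gauge, we define $G_{ik}(x)\in B_i$ for small $x\in\A$ by
\begin{equation}\label{G}
 G_{ik}(x)G_{ik}(x)^*=1-xx^*,\qquad G_{ik}(x)v_i=v_i-xv_k .
\end{equation}
A solution near $M^{ij}=\delta^{ij}$, $V^i=v_i$ may be written uniquely as $M^{ii}=g_ig_i^*$, $V^i=g_iv_i$ and $M^{ij}=g_ix_{ij}g_j^*$ with $g_i\in B_i$. Then, $T_kg_i=g_iG_{ik}(x_{ik})$ and
\begin{equation}\label{model}
 T_kx_{ij}=G_{ik}(x_{ik})^{-1}\,(x_{ij}-x_{ik}x_{kj})\,G_{jk}(x_{jk})^{-*},\qquad x_{ji}=x_{ij}^* .
\end{equation}
This is a closed system with one element of $\A$ per square, and its shifts commute by construction.

For instance, $\A=\C$ produces the symmetric discrete Darboux system
\begin{equation}\label{darboux}
 T_kx_{ij}=\frac{x_{ij}-x_{ik}x_{kj}}{\sqrt{1-x_{ik}^2}\sqrt{1-x_{jk}^2}},\qquad x_{ji}=x_{ij}.
\end{equation}
Further gauges with $W=0$ are listed below.
\begin{center}
\begin{tabular}{|l|l|p{4.6cm}|}\hline
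algebra & involution & $\mathfrak b_i$\\ \hline\hline
commutative & arbitrary & $\Herm$\\ \hline
$\Mat_n\oplus\Mat_n$ & $(p,q)\mapsto(q^T,p^T)$ & $\Mat_n\oplus\,0$\\ \hline
$\Mat_n$ & transposition & lower triangular matrices\\ \hline
$\Mat_{2n}$ & symplectic & block lower triangular matrices with scalar $2\times2$ diagonal blocks\\ \hline
\end{tabular}
\end{center}
The second row encodes the unreduced matrix $M$-system. The complex, double and dual numbers used in \cite{BS17} are real forms of algebras in the first row, while the quaternions belong to the last.

\subsection{Consistent systems and their torsions}

We now attach a variable in $\C^m$ to each square of the cube $\{0,1\}^N$. The variables at the origin are denoted by $a_{ij}=a_{ji}$ and those on parallel squares by $T_ka_{ij}$, $T_kT_la_{ij}$ and so on.

\begin{definition}
A {\em three-dimensional system} assigns to each three-dimensional face a submanifold of dimension $3m$ in the space of its six variables, such that the three variables adjacent to any one vertex are local coordinates on it. The system is {\em consistent} if it has a solution near which all $a_{ij}$ may be prescribed arbitrarily.
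\end{definition}

Different faces may carry different equations. We work near the given solution and regard two systems as equivalent if they are related by a {\em point transformation}, that is, by a separate change of variable on each square. Since $a_{ij}\mapsto T_ka_{ij}$ is locally invertible for fixed $a_{ik},a_{kj}$, any vertex may serve as the origin.

For distinct $i,j,k$ and a tangent vector $\xi$ at $a_{ik}$, we set
\begin{equation}\label{X}
\begin{gathered}
 X^j_{ik}(\xi)=\Big(\frac{\partial T_ka_{ij}}{\partial a_{ij}}\Big)^{-1}\frac{\partial T_ka_{ij}}{\partial a_{ik}}\,\xi,\\
 \Lambda^j_{ik}(\xi)=\frac{\partial X^j_{ik}(\xi)}{\partial a_{kj}},\qquad
 \Gamma^j_{ik}(\xi)=\frac{\partial X^j_{ik}(\xi)}{\partial a_{ij}}.
\end{gathered}
\end{equation}
The vector $X^j_{ik}(\xi)$ is tangent at $a_{ij}$, and $\Lambda^j_{ik}(\xi)$ maps tangent vectors at $a_{kj}$ to tangent vectors at $a_{ij}$. Both are independent of the choice of coordinates.

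\begin{definition}
The bilinear maps $\omega(\xi,\eta)=\Lambda^j_{ik}(\xi)\eta$ are the {\em torsions} at the origin. A system is {\em non-degenerate} if, for every torsion $\omega$ at every vertex, $\omega(\xi,\cdot)$ is invertible for some $\xi$ and $\omega(\cdot,\eta)$ is invertible for some $\eta$.
\end{definition}

Generic $\xi$ and $\eta$ then have this property for all relevant torsions simultaneously. For $m=1$, a torsion vanishes identically if and only if $T_ka_{ij}$ has the form $f(g(a_{ij},a_{ik}),a_{kj})$.

\begin{definition}
A system {\em has a unit} if it is given on all parallel faces by the same germs $T_ka_{ij}=F^k_{ij}(a_{ij},a_{ik},a_{kj})$ at $0$, and
\begin{equation}\label{unit}
 F^k_{ij}(a,0,0)=a,\qquad F^k_{ij}(0,a,0)=F^k_{ij}(0,0,a)=0 .
\end{equation}
\end{definition}

In other words, any solution may be extended in a new direction $k$ by setting all $a_{ik}=0$, and the resulting B\"acklund transformation $T_k$ is the identity. For such a system, the torsions at the zero solution are, up to sign, the terms of $F^k_{ij}$ which are bilinear in $a_{ik}$ and $a_{kj}$. Hence, (\ref{model}) is a non-degenerate consistent system with a unit.

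\subsection{Characteristic vector fields}

We put $X^k_{ik}(\xi)=-\xi$ and introduce the vector fields
\begin{equation}\label{U}
 U_{ik}(\xi)=-\sum_{j\ne i}X^j_{ik}(\xi)\,\frac{\partial}{\partial a_{ij}}
\end{equation}
on the space of Cauchy data. They project to the Cauchy data of any face at the origin which contains the directions $i,k$. By (\ref{X}), $U_{ik}$ annihilates every $T_ka_{jl}$ with $j,l\ne k$. In a consistent system, $T_kT_la_{ij}$ is therefore annihilated by all $U_{nk}$ and all $U_{nl}$.

\begin{lemma}\label{span}
On the face $1234$ of a consistent system, the fields $U_{13}$, $U_{14}$, $U_{23}$, $U_{24}$, $U_{34}$ span the kernel of $d(T_3T_4a_{12})$. The projections of $U_{13},U_{14}$ to the variables $(a_{13},a_{14})$ are complementary. A consistent system is determined up to point transformations by the fields (\ref{U}).
\end{lemma}

\begin{proof}
On the face $134$ with $a_{34}$ fixed, $U_{13}$ and $U_{14}$ span the kernels of $dT_3a_{14}$ and $dT_4a_{13}$ respectively. These are complementary since $a_{34},T_3a_{14},T_4a_{13}$ are adjacent to one vertex. The same applies to $U_{23},U_{24}$. Hence, the five families span a space of dimension $5m$, as required. Thus, the fields (\ref{U}) determine the level sets of $T_ka_{ij}$ and $T_kT_la_{ij}$. Applying this to shifted four-dimensional faces, we obtain the level sets of all variables by induction on the number of shifts.
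\end{proof}

\section{The algebra of a consistent system}

In this section, the system is assumed to be consistent and non-degenerate.

\subsection{The fundamental identity}

\begin{lemma}
For $i\neq j$ and $k,l\notin\{i,j\}$, where $k=l$ is allowed,
\begin{equation}\label{K}
 \Lambda^j_{ik}(\xi)X^k_{jl}(\eta)+\Gamma^j_{ik}(\xi)X^i_{jl}(\eta)
 =\Lambda^i_{jl}(\eta)X^l_{ik}(\xi)+\Gamma^i_{jl}(\eta)X^j_{ik}(\xi).
\end{equation}
If $k\ne l$ then
\begin{equation}\label{assoc}
 \Lambda^j_{ik}(\xi)\Lambda^k_{jl}(\eta)=\Lambda^i_{jl}(\eta)\Lambda^l_{ik}(\xi).
\end{equation}
\end{lemma}

\begin{proof}
We take constant $\xi,\eta$ and work on the face spanned by $i,j,k,l$. Except for its $a_{ij}$-component, the field $U_{ik}(\xi)$ does not depend on any variable moved by $U_{jl}(\eta)$, and vice versa. Hence, the commutator of the two fields has only an $a_{ij}$-component. It annihilates $T_kT_la_{ij}$, or $T_ka_{ij}$ if $k=l$, and this function depends invertibly on $a_{ij}$. Thus, the commutator vanishes, which is (\ref{K}). For $k\ne l$, the variable $a_{kl}$ enters (\ref{K}) only through $X^k_{jl}$ and $X^l_{ik}$. Differentiation with respect to it yields (\ref{assoc}).
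\end{proof}

\subsection{Affine coordinates}

\begin{lemma}\label{affine}
There exist vector spaces $K_{ij}=K_{ji}$ and coordinates $a_{ij}\in K_{ij}$ in which $\Lambda^j_{ik}(\xi)$ and $\Gamma^j_{ik}(\xi)$ depend only on $a_{ik}$ and $\xi$. For distinct indices,
\begin{equation}\label{gamma}
 \Lambda^j_{ik}(\xi)\Gamma^k_{jl}(\eta)=\Gamma^i_{jl}(\eta)\Lambda^j_{ik}(\xi).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $a_{14},a_{24}$, let $K^2_{14}$ be the span of the vector fields $a_{12}\mapsto\Lambda^2_{14}(\xi)\delta$, where $\xi,\delta$ are arbitrary. In the identity
\begin{equation}\label{assoc1}
\Lambda^2_{14}(\xi)\Lambda^4_{23}(\eta)=\Lambda^1_{23}(\eta)\Lambda^3_{14}(\xi),
\end{equation}
the second factors do not depend on $a_{12}$. For a fixed generic $\eta$, it follows that $K^2_{14}$ is contained in the $m$-dimensional space of fields $\Lambda^1_{23}(\eta)\delta'$. Taking $\xi$ generic shows that the two spaces are equal. Hence, $K^2_{14}$ is independent of $a_{14},a_{24}$ and is mapped isomorphically onto each tangent space by evaluation. The same holds for $K^1_{23}$, so that $K^2_{14}=K^1_{23}$. In general, $K^2_{1k}=K^1_{2l}$ for $k\ne l$. Since $N\ge5$, all these spaces coincide with a single space $K_{12}$.

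We identify the tangent spaces at $a_{ij}$ with $K_{ij}$ and denote this identification, a $K_{ij}$-valued one-form, by $\vartheta_{ij}$. Then, $\Lambda^j_{ik}(\xi)$ is independent of $a_{ij}$. In (\ref{assoc1}), all factors except possibly $\Lambda^1_{23}(\eta)$ are now independent of $a_{13}$. Hence, so is this factor. Thus, $\Lambda^j_{ik}(\xi)$ is also independent of $a_{kj}$. The differential of $X^j_{ik}(\xi)$ with respect to $a_{kj}$ is $\Lambda^j_{ik}(\xi)\vartheta_{kj}$, and therefore $\vartheta_{kj}$ is closed. We take its primitive as the new coordinate.

In these coordinates, $\partial\Gamma^j_{ik}/\partial a_{kj}$ vanishes because $\partial\Lambda^j_{ik}/\partial a_{ij}$ does. Differentiation of (\ref{K}) with respect to $a_{kj}$ now gives (\ref{gamma}). This shows, in turn, that $\Gamma^i_{jl}$ is independent of $a_{ij}$.
\end{proof}

\subsection{Coordinatisation}

\begin{theorem}\label{algebra}
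For any non-degenerate consistent system with $m$ components, there exist an algebra $\A$ of dimension $m$, an anti-automorphism $*$ and a linear map $\dagger:\A\to\A$ obeying
\begin{equation}\label{dagger}
 x^{\dagger\dagger}=x,\qquad (pxq^*)^\dagger=qx^\dagger p^*,
\end{equation}
together with $\A$-valued coordinates $x_{ij}=x_{ji}^\dagger$ on the squares at the origin, such that
\begin{equation}\label{Xform}
 X^j_{ik}=\gamma_{ik}x_{ij}+\lambda_{ik}x_{kj}+\sigma^j_{ik}
\end{equation}
in the coordinate $x_{ij}$. Here, $\gamma_{ik},\lambda_{ik},\sigma^j_{ik}$ are $\A$-valued one-forms in $x_{ik}$ alone, and $\lambda_{ik}$ is an isomorphism on each tangent space. In suitable coordinates on the shifted squares,
\begin{equation}\label{normal}
 T_kx_{ij}=\big(L_{ik}x_{ij}+u_{ik}x_{kj}+\alpha^j_{ik}\big)L_{jk}^*+\beta^i_{jk},
\end{equation}
where each coefficient depends only on the variable labelled by its lower indices.
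\end{theorem}

\begin{proof}
{\em Families of operators.} Let $i\ne k$ and let $J$ be a set of at least two indices different from $i,k$. By a {\em family} from $k$ to $i$ over $J$, we mean linear maps $f^j:K_{kj}\to K_{ij}$, $j\in J$, such that
$$f^j\Lambda^k_{jl}(\eta)=\Lambda^i_{jl}(\eta)f^l$$
for all distinct $j,l\in J$ and all $a_{jl},\eta$. By non-degeneracy, one component determines all others, and if one is invertible then so are all. Moreover, for generic $y\in K_{kl}$, every element of $K_{kj}$ has the form $\Lambda^k_{jl}(\eta)y$. Hence, a family is determined by $f^l(y)$, and the families form a space of dimension at most $m$. On the other hand, by (\ref{assoc}), the operators $\Lambda_{ik}(\xi)$ at any fixed $a_{ik}$ form an $m$-dimensional space $H_{ik}$ of families over the complement of $\{i,k\}$. Thus, $H_{ik}$ is independent of $a_{ik}$, and every family over any $J$ is the restriction of a unique element of $H_{ik}$.

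In particular, the inverse of an invertible element of $H_{ik}$ lies in $H_{ki}$. Since $N\ge5$, composition defines maps $H_{ik}\times H_{kl}\to H_{il}$ for distinct $i,k,l$. We choose invertible $\ell_{i1}\in H_{i1}$ and set $\ell_{1i}=\ell_{i1}^{-1}$ and $\ell_{ik}=\ell_{i1}\ell_{1k}$. Then,
\begin{equation}\label{cocycle}
 \ell_{ki}=\ell_{ik}^{-1},\qquad \ell_{ik}\ell_{kl}=\ell_{il},
\end{equation}
as is seen by inspecting a component $j\notin\{1,i,k,l\}$.

{\em Identification of the spaces.} We place $K_{ij}$ at the vertex $e_i-e_j$ of the polytope $\operatorname{conv}\{e_i-e_j\}\subset\mathbb R^N$. Its proper faces are the products of simplices $\operatorname{conv}\{e_i-e_j:i\in I,j\in J\}$ with disjoint $I,J$. Its edges therefore join $e_k-e_j$ to $e_i-e_j$ and $e_j-e_k$ to $e_j-e_i$, and we assign the map $\ell^j_{ik}$ to both. The resulting transport is trivial around the triangular faces by (\ref{cocycle}) and around the square faces by (\ref{assoc}). As the two-skeleton of a convex polytope is simply connected, we obtain isomorphisms $\iota_{ij}:K_{ij}\to K$ onto a single space, one for each {\em ordered} pair, which turn all transports into the identity. The assignment is centrally symmetric, so that $\dagger=\iota_{ji}\iota_{ij}^{-1}$ is independent of $(i,j)$ and $\dagger^2=1$.

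{\em The algebra.} For $f\in H_{ik}$, the operator $\iota_{ij}f^j\iota_{kj}^{-1}$ on $K$ is independent of $j$ because $f$ commutes with the $\ell_{jl}$. These operators form an $m$-dimensional space $\A_{ik}$, and $\A_{ik}y=K$ for generic $y$. For disjoint pairs, (\ref{assoc}) states that $\A_{ik}$ commutes with $\dagger\A_{jl}\dagger$. The commutant of the latter space has dimension at most $m$, since its elements are determined by their value on one generic vector. Hence, $\A_{ik}$ is this commutant and therefore an algebra. Two pairs with a common index are disjoint from some third pair, so that all $\A_{ik}$ coincide with one algebra $\A$.

We identify $K$ with the left module $\A$ by choosing a generator, and set $x_{ij}=\iota_{ij}a_{ij}$. For $p\in\A$, the operator $\dagger p\dagger$ commutes with $\A$ and is therefore right multiplication by an element $p^*$. The map $*$ is an anti-automorphism, and (\ref{dagger}) holds. By (\ref{gamma}), the operator $\iota_{ij}\Gamma^j_{ik}(\xi)\iota_{ij}^{-1}$ is independent of $j$ and commutes with $\dagger\A\dagger$, so that it is left multiplication by an element $\gamma_{ik}(\xi)$. This proves (\ref{Xform}).

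{\em Integration.} We choose the coordinate on the shifted square so that $T_kx_{ij}=x_{ij}$ at the base values of $x_{ik},x_{jk}$. By (\ref{X}), the map $x_{ij}\mapsto T_kx_{ij}$ for other values is obtained by integrating the affine vector fields $X^j_{ik}$ and $(X^i_{jk})^\dagger$. It is therefore affine, with linear part $x\mapsto L_{ik}xL_{jk}^*$, where $dL_{ik}=L_{ik}\gamma_{ik}$ and $L_{ik}=1$ at the base value. The differential of $(T_kx_{ij})L_{jk}^{-*}$ with respect to $x_{ik}$ is then $L_{ik}X^j_{ik}$. This yields (\ref{normal}) with $du_{ik}=L_{ik}\lambda_{ik}$ and $d\alpha^j_{ik}=L_{ik}\sigma^j_{ik}$.
\end{proof}

\begin{remark}
Every torsion has the form $(\xi,\eta)\mapsto\lambda(\xi)\eta$ and is thus isotopic to the product of $\A$. Isotopic associative algebras with $1$ are isomorphic \cite{Albert42}, so that $\A$ is an invariant of the system.
\end{remark}

In the following, we set $x_{kk}=0$ and define $\sigma^k_{ik}=-dx_{ik}-\gamma_{ik}x_{ik}$, so that (\ref{Xform}) holds for all $j\ne i$. Substitution into (\ref{K}) then leaves
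\begin{equation}\label{O}
 \lambda_{ik}(\sigma^k_{jl})^\dagger+\gamma_{ik}(\sigma^i_{jl})^\dagger=\sigma^l_{ik}\lambda_{jl}^*+\sigma^j_{ik}\gamma_{jl}^*,\qquad k,l\notin\{i,j\},
\end{equation}
where the forms are evaluated on arbitrary vectors at $x_{ik}$ and $x_{jl}$.

\subsection{The absence of functional parameters}

According to Lemma \ref{span}, $U_{43}$ depends linearly on the five families listed there. Specifically, for any tangent vector $\zeta$ at $a_{34}$, there is a relation
\begin{equation}\label{rel}
 U_{34}(\zeta)-U_{43}(\zeta)+U_{13}(\xi_3)+U_{14}(\xi_4)+U_{23}(\eta_3)+U_{24}(\eta_4)=0
\end{equation}
on the face $1234$. The vectors $\xi_k$ are determined by the projection to the face $134$ and hence depend only on its variables. Likewise, the $\eta_k$ depend only on the face $234$. We set
$$p_k=\lambda_{1k}(\xi_k),\qquad \gamma=\gamma_{13}(\xi_3)+\gamma_{14}(\xi_4),\qquad \Sigma^j=\sigma^j_{13}(\xi_3)+\sigma^j_{14}(\xi_4)$$
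and denote by $\tilde p_k,\tilde\gamma,\tilde\Sigma^j$ the analogous quantities for the index $2$. The components of (\ref{rel}) along $x_{12},x_{13},x_{14}$ read
\begin{gather}
 \gamma x_{12}+x_{12}\tilde\gamma^*+p_3x_{32}+p_4x_{42}+x_{13}\tilde p_3^{\,*}+x_{14}\tilde p_4^{\,*}+\Sigma^2+(\tilde\Sigma^1)^\dagger=0,\label{c12}\\
 \gamma x_{13}+p_4x_{43}+\Sigma^3=-X^1_{34}(\zeta)^\dagger,\qquad
 \gamma x_{14}+p_3x_{34}+\Sigma^4=X^1_{43}(\zeta)^\dagger.\label{c13}
\end{gather}
The terms in $x_{12}$ show that $\gamma=-\tilde\gamma^*$, which therefore depends only on $x_{34}$ and $\zeta$. Differentiation of (\ref{c12}) with respect to $x_{32}$ and $x_{42}$ gives
\begin{equation}\label{p}
 p_l=x_{13}\mu_{3l}+x_{14}\mu_{4l}+p_l^0,\qquad l=3,4,
\end{equation}
with coefficients depending only on $x_{34}$ and $\zeta$. Consequently, all $\Sigma^j$ are affine in $(x_{13},x_{14})$.

\begin{lemma}\label{mu}
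The element $\mu_{43}$ is invertible for generic $\zeta$.
\end{lemma}

\begin{proof}
On the face $134$, the vector $U_{34}(\zeta)+U_{14}(\xi_4)=U_{43}(\zeta)-U_{13}(\xi_3)$ annihilates both $T_4a_{13}$ and $T_3a_{14}$. It moves $a_{34}$ by $\zeta$ and $a_{13}$ by $-\xi_3$. Hence, if $T_4a_{13}$ is expressed in the variables $a_{13},a_{34},T_3a_{14}$ at the vertex $e_3$, then $\xi_3$ is the vector $X^1_{34}(\zeta)$ for that vertex. Its derivative with respect to $T_3a_{14}$ is a torsion and thus invertible for generic $\zeta$. The same therefore holds for the derivative of $p_3$ with respect to $x_{14}$.
\end{proof}

\begin{theorem}\label{finite}
For constant $p\in\A$, the quantities $\gamma_{ik}(\lambda_{ik}^{-1}p)$ and $\sigma^j_{ik}(\lambda_{ik}^{-1}p)$, $j\neq i$, are affine functions of $x_{ik}$. Thus, the fields $U_{ik}(\lambda_{ik}^{-1}p)$ are polynomial of degree at most two. For given $m$ and $N$, a non-degenerate consistent system is determined up to point transformations by finitely many constants.
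\end{theorem}

\begin{proof}
Let $\Theta_k(x_{1k};p)$ stand for $\gamma_{1k}(\lambda_{1k}^{-1}p)$ or for $\sigma^j_{1k}(\lambda_{1k}^{-1}p)$ with fixed $j$. It is linear in $p$, and we have shown that $\Theta_3(x_{13};p_3)+\Theta_4(x_{14};p_4)$ is affine in $(x_{13},x_{14})$. By (\ref{p}), its mixed derivative in the directions $y,y'$ is
\begin{equation}\label{mixed}
 (\partial_y\Theta_3)(x_{13};y'\mu_{43})+(\partial_{y'}\Theta_4)(x_{14};y\mu_{34})=0.
\end{equation}
By Lemma \ref{mu}, $\partial_y\Theta_3$ is independent of $x_{13}$. The last assertion follows from Lemma \ref{span}.
\end{proof}

\section{\boldmath Systems with a unit. Universality of the $M$-system}

\begin{theorem}\label{universal}
Up to point transformations, the non-degenerate consistent systems with a unit are precisely the systems (\ref{model}), that is, the Hermitian $M$-systems over algebras with involution in the gauges of Definition \ref{gauge}.
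\end{theorem}

One direction has been established in Section 2. The other is the content of the following two lemmas.

\subsection{\boldmath Reduction to the $M$-system}

\begin{lemma}\label{reduction}
A non-degenerate consistent system with a unit has the form (\ref{model}) over an algebra with involution, where the functions $G_{ik}$ obey $G_{ik}(0)=1$ and
\begin{gather}
 G_{ik}(x)G_{ik}(x)^*=1-xx^*,\label{norm}\\
 G_{ik}(x_{ik})\,G_{il}(T_kx_{il})=G_{il}(x_{il})\,G_{ik}(T_lx_{ik}).\label{flat}
\end{gather}
\end{lemma}

\begin{proof}
We apply Theorem \ref{algebra}, with $x_{ij}$, $u_{ik}$ and $\alpha^j_{ik}$ vanishing at the zero solution. By the first condition in (\ref{unit}), the coordinates on the shifted squares are the same as at the origin, and we use them on all parallel squares. The other two conditions give $\alpha=\beta=0$. Comparison of (\ref{normal}) with the image under $\dagger$ of the formula for $T_kx_{ji}$ yields
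$$w_{ik}x_{kj}=x_{ik}w_{jk}^*,\qquad w_{ik}=L_{ik}^{-1}u_{ik}.$$
On fixing an invertible $x_{kj}$, we see that $w_{ik}$ is $x_{ik}$ times a constant which does not depend on $i$. This constant is invertible since $dw_{ik}=\lambda_{ik}$ at $0$. Denoting it by $-h_k^{-1}$, we obtain
$$T_kx_{ij}=L_{ik}(x_{ij}-x_{ik}h_k^{-1}x_{kj})L_{jk}^*,\qquad (xh_k^{-1}y)^\dagger=y^\dagger h_k^{-1}x^\dagger.$$
Since $x^\dagger=1^\dagger x^*$ and $\dagger$ is bijective, $h_k^\dagger$ is invertible, and the choice $x=y=h_k$ shows that $h_k^\dagger=h_k$. We now take $h_1$ as the generator which identifies $K$ with $\A$. Then, $1^\dagger=1$, so that $\dagger=*$ is an involution and all $h_k$ are Hermitian. Each $h_k$ has a square root $r_k$ which is a polynomial in $h_k$. The substitution $x_{ij}\to r_i^{-1}x_{ij}r_j^{-1}$ leads to $h_k=1$, that is, to (\ref{model}) with $G_{ik}=L_{ik}^{-1}$.

With $n_4=L_{43}^*L_{43}$ and $P_i=L_{i4}(T_3x_{i4})L_{i3}(x_{i3})$, we find that
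$$T_4T_3x_{12}=P_1\big[x_{12}-x_{13}x_{32}-(x_{14}-x_{13}x_{34})\,n_4\,(x_{42}-x_{43}x_{32})\big]P_2^*.$$
This invertible affine function of $x_{12}$ must be symmetric in $3,4$. Hence, so is its zero, and therefore the square bracket. Setting $n_3=L_{34}^*L_{34}$, we deduce that $n_4=1+x_{43}n_3x_{34}$ and $x_{34}n_4=n_3x_{34}$. Thus, $n_4=(1-x_{43}x_{34})^{-1}$, which is (\ref{norm}). Finally, $P_2=1$ for $x_{23}=x_{24}=0$, so that $P_1$ is symmetric in $3,4$. This is (\ref{flat}).
\end{proof}

\subsection{Determination of the gauges}

\begin{lemma}
The functions $G_{ik}$ of Lemma \ref{reduction} are given by (\ref{G}) for some gauge.
\end{lemma}

\begin{proof}
{\em The subgroups.} We fix $i$ and, for $k\ne i$ and small $y\in\A$, consider the transformations
$$S_k(y):\ g\mapsto g\,G_{ik}(g^{-1}y)$$
of a neighbourhood of $1$ in $\A^\times$. In terms of $y_k=gx_{ik}$, relation (\ref{flat}) becomes
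\begin{equation}\label{S}
 S_l(y_l')S_k(y_k)=S_k(y_k')S_l(y_l),\qquad y_l'=(y_l-y_kx_{kl})G_{lk}(x_{lk})^{-*},
\end{equation}
with $y_k'$ defined analogously. For $x_{kl}=0$, this states that $S_k$ commutes with $S_l$ if $k\ne l$. For $y_l=y$, $x_{lk}=x$ and $y_k=yx$, we have $y_k'=0$, and (\ref{norm}) gives
\begin{equation}\label{S2}
 S_l\big(yG_{lk}(x)\big)S_k(yx)=S_l(y).
\end{equation}
Hence, $S_k(yx)$ also commutes with every $S_k(y')$. By analyticity, all the transformations commute.

The vector fields $S_k^{-1}\partial_yS_k$ therefore commute. The distribution which they span is left-invariant, since left multiplication by $g$ conjugates $S_k(y)$ into $S_k(gy)$. Its leaf through $1$ is thus a local subgroup $B_i$. The commuting fields provide coordinates on $B_i$, with values in a vector space $E_i$, in which $S_k(y)$ is the translation by a vector $\tau_k(y)$. These vectors span $E_i$. By (\ref{S2}), those belonging to a single $k$ already do so.

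{\em The translations.} Relation (\ref{S}) now reads $\tau_k(y_k)+\tau_l(y_l')=\tau_l(y_l)+\tau_k(y_k')$. We extract the terms which are linear in $x=x_{kl}$ and involve both $y_k$ and $y_l$. For the homogeneous parts of degree $d\ge2$, this yields
$$d\tau_l^{(d)}(y_l)[y_kx]=d\tau_k^{(d)}(y_k)[y_lx^*].$$
If $d\ge3$ then the two sides have different degrees in $y_k$, so that $\tau^{(d)}_k=0$. If $d=2$ then the associated symmetric bilinear maps obey $b_l(y_l,y_kx)=b_k(y_k,y_lx^*)$. The choice $x=1$ shows that they all equal one map $b$, and $y_k=1$ gives $b(y,y)=b(1,yy^*)$. Hence,
$$\tau_k(y)=b(1,yy^*)+\varphi_k(y)$$
with linear $\varphi_k$, and (\ref{S2}) implies that $\varphi_l(yG_{lk}(x))=\varphi_l(y)-\varphi_k(yx)$. Let $W^{(i)}$ be the left $\A$-module with generators $v_k$, $k\neq i$, and relations
\begin{equation}\label{Wrel}
 G_{lk}(x)v_l=v_l-xv_k
\end{equation}
for all small $x$ and distinct $k,l\ne i$. Taking $x$ invertible shows that any one $v_l$ generates $W^{(i)}$. We have constructed a linear surjection
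\begin{equation}\label{surj}
 \Herm\oplus W^{(i)}\to E_i,\qquad (yy^*,yv_k)\mapsto\tau_k(y).
\end{equation}

{\em The module.} For $j\ne i$, consider the map $\pi:B_i\to\Herm\oplus W^{(j)}$, $\pi(g)=(gg^*,gv_i)$. By (\ref{norm}) and the relations of $W^{(j)}$,
$$\pi(S_k(y)g)=\pi(g)-(yy^*,yv_k),\qquad k\ne i,j.$$
The vectors $(yy^*,yv_k)$ span $\Herm\oplus W^{(j)}$, and the $\tau_k(y)$ span $E_i$. Hence, $\pi$ is affine in the above coordinates, with surjective linear part. Together with (\ref{surj}), this gives $\dim W^{(j)}\le\dim W^{(i)}$, and equality holds by symmetry. Both surjections are therefore isomorphisms. Their composition restricts, up to sign, to a module isomorphism $W^{(i)}\to W^{(j)}$ which fixes all $v_k$ with $k\ne i,j$. These isomorphisms are compatible, since each is determined by the image of a single $v_k$. We thus obtain one module $W$ in which all relations (\ref{Wrel}) hold. As $\pi$ is locally invertible, $(W,v_i,B_i)$ is a gauge, and $G_{ik}(x)=S_k(x)1$ lies in $B_i$ and obeys (\ref{G}).
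\end{proof}

This completes the proof of Theorem \ref{universal}.

\begin{remark}
Non-zero modules do occur. Let $\A=\C\oplus\C$ with the exchange involution, so that each square carries two independent scalars $x_{ij},x_{ji}$. If $W$ is the first summand, $v_i=1$ and $B_i=\A^\times$ then we obtain the gauge
$$T_kx_{ij}=\frac{(x_{ij}-x_{ik}x_{kj})(1-x_{jk})}{(1-x_{ik})(1-x_{jk}x_{kj})}$$
of the general discrete Darboux system.
\end{remark}

\begin{remark}\label{example}
In Theorem \ref{universal}, it is not enough to assume that the maps are perturbations of the identity. Indeed, consider the two-component system
$$T_kp_{ij}=p_{kj}+p_{jk}(p_{ij}-p_{kj})/p_{ik}.$$
With the convention $p_{jj}=0$, one has $T_lT_kp_{ij}=D_jn_i/D_i-n_j$, where
$$D_r=p_{kl}p_{rk}+p_{lk}p_{rl}-p_{kl}p_{lk},\qquad n_r=p_{rj}-p_{kj}-(p_{lj}-p_{kj})p_{rk}/p_{lk}.$$
Interchanging $k$ and $l$ preserves $D_r$ and adds $D_r(p_{lj}-p_{kj})/(p_{kl}p_{lk})$ to $n_r$, so that the system is consistent. In terms of $x=1-p$, it begins with $T_kx_{ij}=x_{ij}+(x_{ij}-x_{kj})(x_{ik}-x_{jk})+\cdots$. It is therefore non-degenerate, but the term $x_{kj}x_{jk}$ violates (\ref{unit}).
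\end{remark}

\section{Scalar systems}

For $m=1$, the constants of Theorem \ref{finite} may be determined without assuming a unit. In addition to (\ref{darboux}), we encounter the system
\begin{equation}\label{star}
 T_kx_{ij}=\frac{x_{ij}+x_{jk}+x_{ki}}{x_{ik}x_{jk}},\qquad x_{ji}=-x_{ij}.
\end{equation}
In terms of $a_{ij}=1/x_{ij}$, this is the star-triangle map
$$T_ka_{ij}=-\frac{a_{ij}}{a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}},$$
which is associated with the discrete BKP equation and is known to be consistent \cite{BSu08}. Its torsions at the origin do not vanish, and it retains its form at the vertex $e_k$ in the variables $1/x_{ik}$ and $T_kx_{ij}$. Hence, it is non-degenerate.

\begin{theorem}\label{scalar}
Near a generic solution, every non-degenerate consistent system with $m=1$ is point equivalent to exactly one of the systems (\ref{darboux}) and (\ref{star}).
\end{theorem}

\begin{proof}
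Here, $\A=\C$ and $x_{ji}=\epsilon x_{ij}$ with $\epsilon=\pm1$. We write $\gamma_{ik}=c_{ik}\lambda_{ik}$ and $\sigma^j_{ik}=s^j_{ik}\lambda_{ik}$. By Theorem \ref{finite}, $c_{ik}$ and $s^j_{ik}$ are affine in $x_{ik}$. The definition of $\sigma^k_{ik}$ and relation (\ref{O}) become
\begin{gather}
 (s^k_{ik}+c_{ik}x_{ik})\lambda_{ik}=-dx_{ik},\label{s0}\\
 \epsilon(s^k_{jl}+c_{ik}s^i_{jl})=s^l_{ik}+c_{jl}s^j_{ik},\qquad k,l\notin\{i,j\}.\label{s1}
\end{gather}
We are free to translate the coordinates and to rescale them according to $x_{ij}\to v_iv_jx_{ij}$. The latter multiplies $c_{ik}$ by $v_k/v_i$.

Relation (\ref{c12}) gives $\tilde\gamma=-\gamma$ and $\tilde\mu_{lk}=-\epsilon\mu_{kl}$. This applies to any two of the indices $1,2,5,\dots,N$. Hence, $\gamma=0$, and the matrix $(\mu_{kl})$ is the same for all these indices and obeys $\mu_{lk}=-\epsilon\mu_{kl}$. By Lemma \ref{mu}, $\mu=\mu_{43}\ne0$. The relations $\gamma=0$ and (\ref{c13}) now read
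\begin{align}
 c_{13}p_3+c_{14}p_4&=0,\label{e0}\\
 s^3_{13}p_3+(x_{43}+s^3_{14})p_4&=-\lambda_{34}(\zeta)\,(c_{34}x_{13}+x_{14}+\epsilon s^1_{34}),\label{e1}\\
 (x_{34}+s^4_{13})p_3+s^4_{14}p_4&=\lambda_{43}(\zeta)\,(x_{13}+c_{43}x_{14}+\epsilon s^1_{43}).\label{e2}
\end{align}
Moreover, (\ref{mixed}) shows that the slopes of $c_{13}$ and $s^j_{13}$ are $\epsilon$ times those of $c_{14}$ and $s^j_{14}$ respectively. All these statements remain valid after permuting the indices.

\medskip\noindent
{\em The case $\epsilon=-1$.} Comparing three directions, we see that all slopes vanish, so that $c_{ik}$ and $s^j_{ik}$ are constants. If all $c_{ik}$ were zero then (\ref{s1}) with $k=l$ would give $s^k_{ik}=-s^k_{jk}$ and hence $s^k_{ik}=0$, contradicting (\ref{s0}). We may therefore assume that $c_{13}\ne0$. Since $\mu_{34}=\mu_{43}\neq0$, relation (\ref{e0}) implies that all $c_{1k}$ are non-zero and that $p_4$ is a multiple of $p_3$. The right-hand sides of (\ref{e1}) and (\ref{e2}) are then multiples of $p_3$ as functions of $x_{13},x_{14}$. Comparison of coefficients yields
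$$c_{34}=-c_{14}/c_{13},\qquad c_{34}c_{43}=1.$$
In particular, no $c_{ik}$ vanishes, and these relations hold for all indices. We may thus rescale so that all $c_{ik}=-1$. The same proportionality then gives $s^1_{43}=-s^1_{34}$.

With $t_{ik}=s^k_{ik}$, relation (\ref{s1}) for $k=l$ reads $s^i_{jk}+s^j_{ik}=t_{ik}+t_{jk}$. On summing cyclically, we find that the sum of $t_{ik}+t_{ki}$ over the edges of any triangle of indices vanishes. As $N\ge5$, this forces $t_{ki}=-t_{ik}$, and a translation achieves $t_{ik}=0$. The remaining $s^j_{ik}$ are then totally skew-symmetric. On the other hand, the coefficient of $x_{14}$ in (\ref{e1}) gives $\mu(x_{43}+s^3_{14})=\lambda_{34}(\zeta)$, so that $s^3_{i4}$ is independent of $i\notin\{3,4\}$. Accordingly, any index of $s^j_{ik}$ may be replaced by an unused one. Three such replacements produce a transposition, whence $s^j_{ik}=0$. By virtue of (\ref{s0}),
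$$X^j_{ik}=\frac{x_{kj}-x_{ij}}{x_{ik}}\,dx_{ik},$$
which is the expression (\ref{X}) for the system (\ref{star}).

\medskip\noindent
{\em The case $\epsilon=1$.} The slopes $\kappa_i$ of $c_{ik}$ and $\kappa_i^j$ of $s^j_{ik}$ are independent of $k$, and
$$p_3=\mu(x_{14}+\theta_{14}),\qquad p_4=-\mu(x_{13}+\theta_{13}),$$
where the $\theta_{1k}$ do not depend on $x_{13},x_{14}$. Relation (\ref{e0}) gives $c_{1k}=\kappa_1(x_{1k}+\theta_{1k})$. If all $\kappa_i$ were zero then all $c_{ik}$ would vanish and, by (\ref{s1}), all $s^j_{ik}$ would be constant. The coefficient of $x_{14}$ in (\ref{e2}) would then give the contradiction $\mu(x_{34}+s^4_{13})=0$.

We may therefore assume that $\kappa_1\ne0$, so that the $\theta_{1k}$ are constants determined by $c_{1k}$. We write $s^l_{1k}=\kappa_1^l(x_{1k}+\theta_{1k})+h_{kl}$. The terms involving $\kappa^3_1$ cancel in (\ref{e1}), and comparison of coefficients yields
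$$h_{33}\ne0,\qquad c_{34}=-(x_{34}+h_{43})/h_{33}.$$
Hence, $\kappa_3=-1/h_{33}$ and $\theta_{34}=h_{43}$. It follows that no $\kappa_i$ vanishes and that, for all distinct $i,k,l$,
$$s^l_{ik}=\kappa^l_i(x_{ik}+\theta_{ik})+\theta_{lk},\qquad s^k_{ik}=\kappa_i^k(x_{ik}+\theta_{ik})-1/\kappa_k.$$
Evaluation of the polynomial identity (\ref{s1}) with $k\neq l$ at $c_{ik}=c_{jl}=0$ shows that $\theta_{kl}=\theta_{lk}$, so that a translation achieves $\theta=0$. The same identity at $x_{jl}=0$ then gives $\kappa^l_i=0$. Finally, we rescale so that $\kappa_i=-1$ and obtain
$$X^j_{ik}=\frac{x_{ik}x_{ij}-x_{kj}}{1-x_{ik}^2}\,dx_{ik},$$
which is the expression (\ref{X}) for the system (\ref{darboux}).

\medskip
In either case, Lemma \ref{span} provides the equivalence. The two systems are inequivalent since the affine structure of Lemma \ref{affine} is intrinsic and $c_{ik}$ is constant in only one of them.
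\end{proof}

\section{Perspectives}

We have shown that the associative algebra and the Hermitian symmetry, which are chosen at the outset in \cite{BS17}, are consequences of consistency. For systems with a unit, the same is true of the $M$-system and its linear problem (\ref{V}). For systems without a unit, Theorem \ref{finite} reduces the classification to a problem involving finitely many constants. We have solved this problem only for $m=1$, and Remark \ref{example} shows that further systems occur for $m=2$. It would be interesting to decide whether all of them arise from Grassmannians of isotropic submodules over $\A$, in which Hermitian matrices form one particular cell. Systems with degenerate torsions and systems which exist only on a single four-dimensional cube also remain to be classified.

\end{document}
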